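\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Relativistic pairing of unequal masses in closed form:\\
three arcs of one elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-temperature mean-field potential of relativistic pairing has recently
been reduced to elliptic integrals, for partners of equal mass and equal
chemical potential. We remove both restrictions. The four levels of an
unequal pair are the roots of a quartic, but the resolvent cubic of this
quartic is linear in the squared momentum, and its roots trace three arcs of
one elliptic curve. A single primitive, taken on these arcs, gives the
potential, the gap equation and the densities for any two masses, any two
chemical potentials and any cutoff, in gapped and gapless states alike. It
contains one more integral of the third kind than the equal-mass formula.
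After a constant rotation the same formula covers every uniform, isotropic,
parity-conserving mean field of two Dirac fermions, and without parity the
potential is still elliptic. We also obtain the effective range of an unequal
pair. For $m_1\gg m_2$ it is $r_e=-(m_1/2\pi m_2^2)\ln(2\lambda/m_1)$, where
$\lambda$ is the scale left by the cutoff. The two-channel limit of the
crossover, which at equal masses needs an exponentially large $\lambda$, is
therefore reached at fixed $\lambda/m_1$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

As the attraction in a Fermi gas is increased, its Cooper pairs turn
continuously into condensed molecules~\cite{Eagles,Leggett}. For a
nonrelativistic contact force at zero temperature, the mean-field equations of
this crossover reduce to complete elliptic integrals~\cite{MPS}. Their
relativistic counterparts, which describe pion condensation and colour
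superconductivity, were long solved
numerically~\cite{NishidaAbuki,HeZhuang,Brauner}. Khunjua has now written them
in terms of three incomplete elliptic integrals~\cite{K1,K2}, and has shown
that the logarithm of the cutoff that survives in them fixes an effective
range~\cite{K2,K3}.

These results concern partners with one mass and one chemical potential.
Most pairs in quark matter are of another kind. A kaon condensate joins a light
quark to a strange antiquark~\cite{Barducci}, and three-flavour colour
superconductors contain $us$ and $ds$ pairs~\cite{Ruester}. Neutrality also
separates the chemical potentials of the partners, and can make the spectrum
gapless~\cite{ShovkovyHuang,AKR}, as a density imbalance does in the
crossover~\cite{Guo}. With two masses the levels lose the form
$\sqrt{(E_p\pm\mu)^2+\Delta^2}$, and Ref.~\cite{K2} notes that its closed form
does not reach such pairs. They are usually treated by numerical
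diagonalization and integration~\cite{Ruester}, or by replacing the strange
mass with a shift of the chemical potential~\cite{AKR}.

Here we evaluate the potential of an unequal pair exactly. The result is
Eq.~\eqref{eq:cutoff} at a finite cutoff and Eq.~\eqref{eq:main} with the
cutoff removed. It holds for all masses and chemical potentials, with or
without Fermi surfaces, and the formula of Refs.~\cite{K1,K2} is its special
case. From it we derive the equations of the crossover and the effective range.
We then show that elliptic integrals suffice for every uniform isotropic mean
field of two Dirac fermions. We know of no earlier closed form for the
potential of an unequal relativistic pair.

The method combines two known ideas. References~\cite{K1,K2} integrate in the
squared sum of two levels and reduce the integral by parts.
References~\cite{EKK,KKZ} find the levels of chirally imbalanced matter, for
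numerical use, from the resolvent cubic of a quartic. Our observation is that
the resolvent cubic of an unequal pair is the equal-mass relation between the
momentum and the sum of the levels, multiplied by one factor. This factor moves
a branch point of the elliptic curve and creates no new one. The other two
roots of the cubic lie on the same curve, and they supply the gapless states.

Section~\ref{sec:levels} derives the cubic, and Sec.~\ref{sec:arcs} integrates
along its roots. The crossover and the effective range are the subjects of
Secs.~\ref{sec:crossover} and \ref{sec:range}. Section~\ref{sec:quark} treats
quark matter and general mean fields, and Sec.~\ref{sec:concl} sums up. The
longer steps and the analytic checks are collected in the Appendices.

\section{Four levels, one cubic}\label{sec:levels}

\subsection{The Hamiltonian and the integral}

Let the partners have masses $m_{1,2}=m\pm\delta$ and chemical potentials
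$\mu_{1,2}=\mu\pm h$, and let them pair through the vertex $\gamma_5$ with a
gap $\Delta$. In the basis of Ref.~\cite{K2}, where the Pauli matrices
$\tau_i$ act between the partners, the Hamiltonian is
\begin{equation}\label{eq:H}
 H=(\boldsymbol\alpha\cdot\mathbf p+\beta m-\mu)\,\tau_3+\beta\,\delta
 +\Delta\,\tau_1-h .
\end{equation}
Each helicity has the same four levels $\omega_k-h$, which we order as
$\omega_1\ge\omega_2\ge\omega_3\ge\omega_4$. At zero temperature the potential is
\begin{equation}\label{eq:I}
 \Omega=\frac{\Delta^2}{G}-N\,I(\Lambda),\qquad
 I(\Lambda)=\int_0^\Lambda dp\,p^2\;\frac12\sum_{k=1}^4|\omega_k-h| ,
\end{equation}
with a coupling $G$, and with $N=1/\pi^2$ for each copy of \eqref{eq:H}.

At fixed helicity the free Dirac Hamiltonians are the $2\times2$ matrices
$D_i=p\sigma_3+m_i\sigma_1$. The off-diagonal blocks of $H$ are multiples of
unity, so the characteristic polynomial of $H+h$ is
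$\det Z+\Delta^2\operatorname{tr}Z+\Delta^4$ with
$Z=(D_1-\mu-\omega)(D_2-\mu+\omega)$. With $E_i^2=p^2+m_i^2$,
\[
 \det Z=[E_1^2-(\mu+\omega)^2][E_2^2-(\mu-\omega)^2],\qquad
 \operatorname{tr}Z=2(p^2+m_1m_2+\mu^2-\omega^2).
\]
Completing the square gives
\begin{equation}\label{eq:P}
 P(\omega,p)=(p^2+A-\mu^2-\omega^2)^2-4(\mu\omega-m\delta)^2+4B,
\end{equation}
where
\begin{equation}\label{eq:ABC}
 A=m^2+\delta^2+\Delta^2,\qquad B=\Delta^2(\mu^2-\delta^2),\qquad C=m^2\delta^2 .
\end{equation}
The term $8\mu m\delta\,\omega$ is what spoils the equal-mass form of the
levels. It is also the only place where the signs of $\mu$, $m$ and $\delta$
enter, and reversing it amounts to $h\to-h$ in \eqref{eq:I}. We may therefore
take $\mu$, $m$, $\delta$ and $\Delta$ positive. We do not require $\delta<m$
until Sec.~\ref{sec:range}.

\subsection{The cubic}

The $\omega_k$ add up to zero. As in Euler's solution of the quartic, we write
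\begin{equation}\label{eq:euler}
 \omega_1=r_1+r_2-r_3,\quad \omega_2=r_1-r_2+r_3,\quad
 \omega_3=-r_1+r_2+r_3,\quad \omega_4=-r_1-r_2-r_3 ,
\end{equation}
and the ordering means $r_1\ge r_2\ge|r_3|$. If $s_1,s_2,s_3$ are the
elementary symmetric functions of $x_j=r_j^2$, then
$P=\omega^4-2s_1\omega^2+8r_1r_2r_3\,\omega+s_1^2-4s_2$. Comparison with
\eqref{eq:P} gives $r_1r_2r_3=\mu m\delta$, so that all $r_j$ are positive, and
\begin{equation}\label{eq:sym}
 s_1=p^2+A+\mu^2,\qquad s_2=\mu^2(p^2+A)+C-B,\qquad s_3=\mu^2C .
\end{equation}
The $x_j$ are the roots of $x^3-s_1x^2+s_2x-s_3$, explicitly
\begin{equation}\label{eq:viete}
 x_j(p)=\frac{s_1}{3}+\frac23\sqrt{s_1^2-3s_2}\,
 \cos\Bigl[\frac13\arccos\frac{2s_1^3-9s_1s_2+27s_3}{2(s_1^2-3s_2)^{3/2}}
 -\frac{2\pi(j-1)}{3}\Bigr].
\end{equation}

By \eqref{eq:sym} the cubic is linear in $p^2$. With $u\equiv x-\mu^2$ it reads
\begin{equation}\label{eq:law}
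 p^2=f(x)\equiv x-A+\frac Cx-\frac Bu
 =\Bigl(1-\frac{\delta^2}{x}\Bigr)\Bigl(x-m^2-\frac{\Delta^2x}{x-\mu^2}\Bigr).
\end{equation}
We put $S=2\sqrt x$, so that $S_1=\omega_1+\omega_2$ is the sum of the two
upper levels. The last bracket of \eqref{eq:law} is the squared momentum of an
equal-mass pair with the same sum~\cite{K1,K2}. The whole effect of the mass
difference is thus the factor $1-\delta^2/x$. It is the factor familiar from
the kinematics of two free particles, and neither the gap nor the medium
changes it.

\subsection{Three arcs}

The zeros of $f$ are
\begin{equation}\label{eq:roots}
 \{e_1,e_2,e_3\}=\bigl\{\delta^2,\ \tfrac14(\ell_++\ell_-)^2,\
 \tfrac14(\ell_+-\ell_-)^2\bigr\},\qquad
 \ell_\pm=\sqrt{(m\pm\mu)^2+\Delta^2},
\end{equation}
numbered in decreasing order. We assume that they differ from one another and
from $\mu^2$. The integral \eqref{eq:I} is continuous in the parameters, so
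all excluded values are obtained as limits.

The quadratic $(x-m^2)(x-\mu^2)-\Delta^2x$ is negative at $x=\mu^2$, and hence
$e_3<\mu^2<e_1$. It follows that $f=\prod_i(x-e_i)/(xu)$ is positive on each
of the three disjoint intervals
\begin{equation}\label{eq:arcs}
 x_1:\ e_1\to\infty,\qquad x_2:\ e_2\to\mu^2,\qquad x_3:\ e_3\to0 ,
\end{equation}
and goes from $0$ to $\infty$ along each. A cubic has only three roots, so
every interval holds exactly one of them at every momentum. The root $x_j(p)$
therefore moves monotonically as shown in \eqref{eq:arcs}.

Now define $w=p\sqrt x$ and $y=uw$. On all three intervals
\begin{equation}\label{eq:curve}
 y^2=Y(x)\equiv(x-\mu^2)(x-e_1)(x-e_2)(x-e_3).
\end{equation}
The three roots thus run along three arcs of one elliptic curve. At $\delta=0$
it is the curve of Ref.~\cite{K1}, whose branch point $x=0$ the mass difference
has moved to $x=\delta^2$.

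\subsection{The Fermi surfaces}

A level of $H$ vanishes where $P(h,p)=0$, that is at
\begin{equation}\label{eq:pF}
 p_\pm^2=h^2+\mu^2-A\pm2\sqrt{(\mu h-m\delta)^2-B}.
\end{equation}
The state is gapless exactly when $p_+^2$ is real and not negative. For
$\mu>\delta$ it is therefore gapped whenever
\begin{equation}\label{eq:gapped}
 \Bigl|h-\frac{m_1^2-m_2^2}{4\mu}\Bigr|<\Delta\sqrt{1-\frac{(m_1-m_2)^2}{4\mu^2}},
\end{equation}
and for $\mu^2\ge A$ this condition is also necessary. The usual shift of the
chemical potential by the mass~\cite{AKR} is exact in this criterion, provided
that the gap is multiplied by the square root.

Let $\nu$ be the number of the $\omega_k$ that exceed $h$. Since the $\omega_k$
have zero sum,
\begin{equation}\label{eq:nu}
 \frac12\sum_k|\omega_k-h|=\sum_{k\le\nu}\omega_k+(2-\nu)\,h .
\end{equation}
The real positive momenta among $p_\pm$ cut the momentum axis into at most
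three intervals. On each of them $\nu$ is constant and can be read from
\eqref{eq:euler} and \eqref{eq:viete} at any interior point. On the unbounded
interval $\nu=2$, and \eqref{eq:nu} is $S_1$. On the others \eqref{eq:nu} is
linear in $S_1$, $S_2$, $S_3$ and $h$. All that we need is therefore the
primitive
\begin{equation}\label{eq:Jdef}
 J_j(p)=\int_0^p dp'\,p'^2\,S_j(p'),\qquad j=1,2,3 .
\end{equation}

\section{The integral on three arcs}\label{sec:arcs}

\subsection{Four weights and one primitive}

This subsection uses only \eqref{eq:law}. It applies to the three arcs at once,
and we drop the index $j$. All integrals run from the start $e$ of the arc to
the point $x(p)$. We introduce four basic integrals,
\begin{equation}\label{eq:T}
 T_1=\int\frac{dx}{y},\qquad T_2=\int\frac{dx}{u\,y},\qquad
 T_3=\int\frac{u\,dx}{y},\qquad T_4=\int\frac{dx}{x\,y}.
\end{equation}
Here $T_1$ is of the first kind, $T_2$ of the second, and $T_3$ and $T_4$ of
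the third. Their standard forms are given in \eqref{eq:carlson}. We also
introduce four moments of the momentum, which Appendix~\ref{app:moments}
reduces to the $T_i$:
\begin{equation}\label{eq:Q}
\begin{aligned}
 Q_0&\equiv\int p\,dS=w+(C-B)T_1-\tfrac12B\mu^2T_2-\tfrac12AT_3-C\mu^2T_4,\\
 Q_1&\equiv\int\frac{p\,dS}{u}=(\mu^2-A)T_1-BT_2+T_3+CT_4,\\
 Q_2&\equiv\int\frac{p\,dS}{u^2}=\frac1{3\mu^2}\Bigl[-\frac{2w}{u}+(\mu^2+A)T_1
   +(\mu^4-A\mu^2+C+2B)T_2-3CT_4\Bigr],\\
 Q_3&\equiv\int\frac{p\,dS}{x}=-\frac wx-\tfrac12AT_1+\tfrac12BT_2+T_3
   +\tfrac12(A\mu^2-B)T_4 .
\end{aligned}
\end{equation}

The primitive is a combination of these moments. Indeed, by \eqref{eq:law},
\[
 4p^2S\,dp-d(p^3S)=(xf'-f)\,p\,dS
 =\Bigl(A+\frac{2B}{u}+\frac{B\mu^2}{u^2}-\frac{2C}{x}\Bigr)p\,dS ,
\]
so that $4J=p^3S+AQ_0+2BQ_1+B\mu^2Q_2-2CQ_3$. Inserting \eqref{eq:Q}, we find
\begin{equation}\label{eq:J}
 J(p)=W+\sum_{i=1}^4c_iT_i,\qquad
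 W=p\sqrt x\,\Bigl(\frac{p^2}{2}+\frac A4+\frac{C}{2x}-\frac{B}{6u}\Bigr),
\end{equation}
with the polynomial coefficients
\begin{equation}\label{eq:c}
\begin{aligned}
 c_1&=\tfrac7{12}B\mu^2-\tfrac23AB+\tfrac12AC, &\qquad
 c_2&=\tfrac1{24}B\,(2\mu^4-5A\mu^2-8B-4C),\\
 c_3&=\tfrac12\bigl(B-C-\tfrac14A^2\bigr), &
 c_4&=\tfrac12C\,(B-A\mu^2).
\end{aligned}
\end{equation}
The last coefficient vanishes at equal masses, which is why $T_4$ is absent
from Refs.~\cite{K1,K2}.

\subsection{The integral at a finite cutoff}

By \eqref{eq:euler} and \eqref{eq:nu}, the excess of the integrand of
\eqref{eq:I} over $p^2S_1$ has the primitive $F_\nu$, where
\begin{equation}\label{eq:F}
\begin{gathered}
 F_1=\tfrac12(J_2-J_1-J_3)+\tfrac13hp^3,\qquad
 F_3=\tfrac12(J_2-J_1+J_3)-\tfrac13hp^3,\\
 F_0=-J_1+\tfrac23hp^3,\qquad F_2=0,\qquad F_4=-J_1-\tfrac23hp^3 .
\end{gathered}
\end{equation}
For every $\Lambda$, therefore,
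\begin{equation}\label{eq:cutoff}
 I(\Lambda)=J_1(\Lambda)+\sum_{(p',p'')}\bigl[F_\nu(p'')-F_\nu(p')\bigr],
\end{equation}
where the sum runs over the intervals into which \eqref{eq:pF} cuts
$(0,\Lambda)$. At most two of its terms are nonzero, and in a gapped state
there are none.

\subsection{The integral over all momenta}

Only the first arc reaches large $x$. There \eqref{eq:law} gives
$x=p^2+A+(B-C)/p^2+O(p^{-4})$, whence
\begin{equation}\label{eq:large}
 w=p^2+\frac A2+\frac{c_3}{p^2}+O(p^{-4}),\qquad
 W=\frac{p^4}{2}+\frac{Ap^2}{2}+\frac{A^2}{16}+\frac B{12}+\frac C4+O(p^{-2}).
\end{equation}
Among the $T_i$ only $T_3$ diverges, as $2\ln p$. Following Ref.~\cite{K2}, we
discard the two powers, which go into a constant and into the couplings, and
refer the logarithm to a scale $\lambda$:
\[
 I_\lambda\equiv\lim_{\Lambda\to\infty}
 \Bigl[I(\Lambda)-\tfrac12\Lambda^4-\tfrac12A\Lambda^2
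 -2c_3\ln\frac\Lambda\lambda\Bigr].
\]
To write the limit we use the four positive numbers
\[
 g_1=e_1-\mu^2,\qquad g_2=e_1-e_2,\qquad g_3=e_1-e_3,\qquad
 \ell_0^2=g_2+g_3-g_1 ,
\]
and Carlson's integrals~\cite{DLMF} $R_F\equiv R_F(g_2g_3,g_1g_3,g_1g_2)$ and
$R_J(z)\equiv R_J(g_2g_3,g_1g_3,g_1g_2,z)$. By Appendix~\ref{app:carlson}, the
values of the $T_i$ on the whole first arc are
\begin{equation}\label{eq:That}
\begin{aligned}
 \hat T_1&=2R_F, &\quad
 \hat T_3&=2\ln\frac{2\lambda}{\ell_0}
   -\frac23\,g_1(g_2-g_1)(g_3-g_1)\,R_J(g_1\ell_0^2),\\
 \hat T_2&=\frac{2R_F}{g_1}-\frac{2g_2g_3}{3g_1}R_J(g_2g_3), &
 \hat T_4&=\frac{2R_F}{e_1}-\frac{2g_1g_2g_3}{3e_1^2}\,
   R_J\Bigl(\frac{g_1g_2g_3}{e_1}\Bigr).
\end{aligned}
\end{equation}
We arrive at our main result,
\begin{equation}\label{eq:main}
 \boxed{\;I_\lambda=\frac{A^2}{16}+\frac B{12}+\frac C4+\sum_{i=1}^4c_i\hat T_i
 +\sum_{(p',p'')}\bigl[F_\nu(p'')-F_\nu(p')\bigr].\;}
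\end{equation}
All arguments of the elliptic integrals in it are real and positive. The last
sum carries the whole dependence on $h$ and is present only in a gapless state.
The scale enters through one logarithm, with the coefficient
\begin{equation}\label{eq:log}
 \lambda\frac{\partial I_\lambda}{\partial\lambda}=2c_3
 =\Delta^2\Bigl[\mu^2-\frac{m_1^2-m_1m_2+m_2^2}{2}\Bigr]
 -\frac{\Delta^4}{4}-\frac{m_1^4+m_2^4}{8}.
\end{equation}

\section{The equations of the crossover}\label{sec:crossover}

No elliptic integral has to be differentiated to obtain the equations of the
mean field. For any parameter $\theta$, Eq.~\eqref{eq:law} gives
$f'\,\partial_\theta x=-\partial_\theta f$ at fixed $p$, while $f'dx=2p\,dp$
along an arc. Hence $\partial_\theta J=-\tfrac12\int(\partial_\theta f)\,p\,dS$,
and on each arc
\begin{equation}\label{eq:derivs}
\begin{aligned}
 \frac{\partial J}{\partial\Delta}&=\Delta\,\bigl[Q_0+(\mu^2-\delta^2)Q_1\bigr],&\qquad
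 \frac{\partial J}{\partial\mu}&=\mu\,\bigl[\Delta^2Q_1+BQ_2\bigr],\\
 \frac{\partial J}{\partial m}&=m\,\bigl[Q_0-\delta^2Q_3\bigr],&
 \frac{\partial J}{\partial\delta}&=\delta\,\bigl[Q_0-\Delta^2Q_1-m^2Q_3\bigr].
\end{aligned}
\end{equation}
The integrand of \eqref{eq:I} is continuous at $p_\pm$, so the motion of the
Fermi surfaces adds nothing to a first derivative. The derivatives of $I$ are
thus obtained by using \eqref{eq:derivs} for each $J_j$ in \eqref{eq:cutoff}.
For $I_\lambda$ one replaces, in the term $J_1(\Lambda)$,
\[
 T_i\to\hat T_i,\qquad w\to\tfrac12A,\qquad w/u\to1,\qquad w/x\to1
\]
in \eqref{eq:Q}. The limit commutes with the derivatives, because the
subtracted integrand and its derivatives are $O(p^{-3})$, locally uniformly in
the parameters.

The gap equation and the two densities are then the closed expressions
\begin{equation}\label{eq:eqs}
 \frac{\partial I}{\partial\Delta}=\frac{2\Delta}{NG},\qquad
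 n_1+n_2=N\frac{\partial I}{\partial\mu},\qquad
 n_1-n_2=\frac N3\sum_{(p',p'')}(2-\nu)\,(p''^3-p'^3).
\end{equation}
When the masses are condensates too, their equations follow from the second
line of \eqref{eq:derivs}, which gives the two scalar densities.

\section{The effective range of an unequal pair}\label{sec:range}

In this section $m_1\ge m_2>0$. We write $\eta=\delta/m$ for the mass asymmetry
and $m_*=m_1m_2/m=m(1-\eta^2)$ for twice the reduced mass.

\subsection{The amplitude in the vacuum}

The denominator of the two-particle amplitude at the total energy $2\mu$ is
$1/(NG)-V(\mu)$, where $V=\partial I_\lambda/\partial(\Delta^2)$ is taken in the
vacuum, at $\Delta=0$~\cite{K2}. By \eqref{eq:derivs},
$V=\tfrac12[Q_0+(\mu^2-\delta^2)Q_1]$. At $\Delta=0$ we have
$w^2=(x-m^2)(x-\delta^2)$, the moment $Q_0$ does not depend on $\mu$, and
\[
 Q_1=\int_{m^2}\Bigl(1-\frac{C}{\mu^2x}-\frac{q^2}{u}\Bigr)\frac{dx}{w},\qquad
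 q^2\equiv\frac{(m^2-\mu^2)(\mu^2-\delta^2)}{\mu^2}.
\]
Here $q$ is the binding momentum, since $-q^2$ is the squared momentum of two
free particles of total energy $2\mu$. The three integrals are elementary. For
$\delta<\mu<m$ they give the standard pseudoscalar loop of two masses,
\begin{equation}\label{eq:V}
 V(\mu)=\frac{Q_0}{2}+(\mu^2-\delta^2)\Bigl[\ln\frac{2\lambda}{\sqrt{m_1m_2}}
 -\frac{m\delta}{2\mu^2}\ln\frac{m_1}{m_2}
 -\frac q\mu\operatorname{arccot}\frac{q\mu}{\mu^2-\delta^2}\Bigr].
\end{equation}
We define the scattering length by $\pi m_*/2a=V(m)-1/(NG)$. Near the threshold
$m^2-\mu^2=q^2m/m_*+O(q^4)$, and
\begin{equation}\label{eq:ere}
 \frac{2}{\pi m_*}\Bigl[\frac1{NG}-V(\mu)\Bigr]
 =-\frac1a+q-\frac12r_eq^2+O(q^3),
\end{equation}
with
\begin{equation}\label{eq:re}
 r_e=-\frac{4m}{\pi m_*^2}\,K,\qquad
 K=\ln\frac{2\lambda}{\sqrt{m_1m_2}}-\frac{\eta^3}{2}\ln\frac{m_1}{m_2}-1+\eta^2 .
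\end{equation}
As in Ref.~\cite{K2}, $r_e$ is the range of the channel, and it equals the range
in the phase shift at $1/a=0$. At $\eta=0$ we recover
$r_e=-(4/\pi m)[\ln(2\lambda/m)-1]$.

\subsection{A closed channel without a large scale}

Consider a gapped state in which $\Delta$ and $\mu_{\rm nr}=\mu-m$ are of the
order of $\varepsilon_F=k_F^2/2m_*$, with $k_F\ll m_*$ and $\lambda\gtrsim m_1$.
Let $\xi_p=p^2/2m_*-\mu_{\rm nr}$. Appendix~\ref{app:low} shows that at fixed
$k_Fr_e$ the potential, measured from the vacuum, tends to
\begin{equation}\label{eq:two}
 \frac\Omega N=-\int_0^\infty\Bigl[p^2\Bigl(\sqrt{\xi_p^2+\Delta^2}-\xi_p\Bigr)
 -m_*\Delta^2\Bigr]dp
 -\frac{\pi m_*}{2}\Delta^2\Bigl[\frac1a-m_*r_e\,\mu_{\rm nr}\Bigr].
\end{equation}
In units of $k_F^3\varepsilon_F$ the error is at most of the order
$k_F/m_*+(k_F/m_*)^3\ln(\lambda/m_*)$, uniformly in the mass ratio. For $r_e<0$,
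Eq.~\eqref{eq:two} is the mean-field potential of the two-channel model of a
Feshbach resonance~\cite{GR}. The identification made in Ref.~\cite{K2} thus
extends to any two masses.

At equal masses this limit requires $\ln(\lambda/m)\sim m/k_F$. For a heavy and
a light fermion, however, \eqref{eq:re} becomes
\begin{equation}\label{eq:heavy}
 r_e\simeq-\frac{m_1}{2\pi m_2^2}\,\ln\frac{2\lambda}{m_1}\qquad(m_1\gg m_2),
\end{equation}
which exceeds the Compton wavelength of the light fermion by a factor
proportional to the mass ratio. We can therefore let $k_F/m_*\to0$ with both
$\lambda/m_1$ and $k_Fr_e$ fixed, by taking $m_1/m_2\propto m_*/k_F$, and the
error of \eqref{eq:two} then vanishes. For example, $k_F=0.05\,m_*$,
$m_1=20\,m_2$ and $\lambda=10\,m_1$ give $k_Fr_e\approx-1.1$. At equal masses
and the same $k_F/m_*$, this value needs $\lambda\approx6\times10^7\,m$.

\section{Quark matter and other mean fields}\label{sec:quark}

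\subsection{Kaon condensation}

In the three-flavour Nambu--Jona-Lasinio model a $K^+$ condensate couples $u$ to
$\bar s$ and leaves $d$ unpaired~\cite{Barducci}. Rotating one flavour by
$i\gamma^0\gamma_5$, as is done for pions in Ref.~\cite{K1}, brings the coupled
flavours to the form \eqref{eq:H}. The masses are the constituent masses
$M_s$ and $M_u$, the chemical potentials are $-\mu_s$ and $\mu_u$, and
$N=N_c/\pi^2$. The $d$ quark contributes an elementary integral, so the whole
potential of this phase is now in closed form.

If one scale serves all flavours, it is fixed by
$f_\pi^2=(N_cM_u^2/2\pi^2)[\ln(2\lambda/M_u)-1]$~\cite{K1}. The range of the
kaon channel is then \eqref{eq:re} with
\begin{equation}
 K=\frac{2\pi^2f_\pi^2}{N_cM_u^2}+\eta^2-\frac{1+\eta^3}{2}\ln\frac{M_s}{M_u},
 \qquad \eta=\frac{M_s-M_u}{M_s+M_u}.
\end{equation}
With the values $M_u=303.5$~MeV and $f_\pi=92.4$~MeV of Ref.~\cite{K2}, and an
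illustrative $M_s=500$~MeV, this gives $r_e\approx-0.29$~fm. The pion channel
has $-0.50$~fm.

\subsection{Pairs with a strange quark}

A colour superconductor with a single gap, in the channel $ud$, $us$ or $ds$,
consists of two copies of \eqref{eq:H} and of free quarks. Equation
\eqref{eq:main} gives its potential at any electric and colour chemical
potentials, gapless states included, and \eqref{eq:eqs} gives the densities
that enter the neutrality conditions. By \eqref{eq:log}, the divergence in the
medium contains only the mean chemical potential of each pair, in agreement
with Ref.~\cite{GHB}.

In the colour--flavour-locked phase six of the nine quarks form three blocks of
the type \eqref{eq:H}~\cite{Ruester}, and our formula applies to them. The other
three quarks are all mixed with one another, and we have no closed form for
their block.

\subsection{Any mean field of two fermions}

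A uniform isotropic mean field of a contact interaction is a constant Hermitian
matrix that commutes with the spin. Suppose first that it conserves parity,
that is, commutes with $\beta$. It is then a combination of the eight matrices
$\{1,\beta\}\otimes\{1,\tau_i\}$, and
\[
 H=\boldsymbol\alpha\cdot\mathbf p\,\tau_3+\beta\delta-h
 +\beta\,\mathbf s\cdot\boldsymbol\Gamma-\mathbf v\cdot\boldsymbol\Gamma,\qquad
 \boldsymbol\Gamma=(\beta\tau_1,\beta\tau_2,\tau_3),
\]
with two real vectors $\mathbf s$ and $\mathbf v$. The Hamiltonian \eqref{eq:H}
has $\mathbf s=(\Delta,0,m)$ and $\mathbf v=(0,0,\mu)$. The $\Gamma_i$ obey the
Pauli algebra and commute with $\beta$ and with the kinetic term. They generate
a rotation of the Pauli--G\"ursey type, which turns both vectors together and
can bring them to this standard position. Equations \eqref{eq:cutoff} and
\eqref{eq:main} therefore hold for every such mean field, with
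\begin{equation}\label{eq:rot}
 \mu\to|\mathbf v|,\qquad m\to\frac{\mathbf s\cdot\mathbf v}{|\mathbf v|},\qquad
 \Delta\to\frac{|\mathbf s\times\mathbf v|}{|\mathbf v|}.
\end{equation}
This includes the second condensate $\Delta_3$, with the vertex
$\gamma_5\gamma_0$, that a quark mass induces in a colour superconductor. For
$\mathbf v=(\Delta_3,0,\mu)$ the last expression is
$|\mu\Delta-m\Delta_3|/\sqrt{\mu^2+\Delta_3^2}$, in agreement with the spectrum
found at equal masses in Ref.~\cite{Fugleberg}.

Now let parity be broken, for instance by the chiral chemical potentials of
Ref.~\cite{KKZ}. At fixed helicity we diagonalize the kinetic term, so that
$H=p\operatorname{diag}(1,1,-1,-1)+\mathcal V$ with a constant Hermitian
$\mathcal V$. Each of the variables $z_\pm=\omega\pm p$ occurs in only two
entries of $\omega-H$. Hence
\[
 \det(\omega-H)=P_2(z_-)\,z_+^2+P_1(z_-)\,z_++P_0(z_-),
\]
where the $P_i$ have degree at most two and $P_2$ is a monic quadratic.

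Choose the levels as analytic functions of $p$. The Hellmann--Feynman theorem
gives $|d\omega/dp|\le1$, so along a level $z_-$ is either constant or strictly
decreasing. In the first case the level is linear in $p$ and its integral is
elementary. In the second we integrate in $z_-$. Then $z_+$, and with it $p$ and
$\omega$, is rational in $z_-$ and in $\sqrt{P_1^2-4P_0P_2}$, the root of a
polynomial of degree at most four. The levels change sign only at the zeros of
$\det H$, a quartic in $p$. Thus $\int p^2|\omega|\,dp$ is a finite sum of
elementary and elliptic integrals, for every $\mathcal V$. We have not worked
out its coefficients when parity is broken. The hyperelliptic example of
Ref.~\cite{K2} has eight levels at each helicity and lies outside this class.

\section{Conclusions}\label{sec:concl}

The elliptic form of the relativistic pairing potential does not depend on the
equality of the partners. A mass difference multiplies the squared momentum by
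$1-\delta^2/x$ at a fixed sum of the levels, and adds one integral of the third
kind. A mismatch of the chemical potentials can open Fermi surfaces, whose
contribution is the same primitive taken on all three arcs of the curve.
The resulting formula \eqref{eq:main} covers kaon condensation, colour
superconductors with one gap, and every uniform, isotropic, parity-conserving
mean field of two Dirac fermions. The scale in it fixes the range
\eqref{eq:re}, which for a heavy and a light fermion grows with the mass ratio.

These are mean-field results at zero temperature. They give the potential of
uniform states and do not decide whether a gapless state is stable against
inhomogeneous ones. As at equal masses~\cite{K2}, the potential with the cutoff
removed is not bounded below, and the physical state is a local minimum. The
remaining block of the colour--flavour-locked phase is an open problem.

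\appendix

\section{The four moments}\label{app:moments}

Since $dS=dx/\sqrt x$ and $y=up\sqrt x$, we have $p\,dS=uf\,dx/y$. From
\eqref{eq:law}, with $b=\mu^4-A\mu^2+C-B$,
\[
 uf=u^2+(\mu^2-A)u+C-B-\frac{C\mu^2}{x},\qquad
 w^2=u^2+(2\mu^2-A)u+b-\frac{B\mu^2}{u}.
\]
Differentiating $w^2$ and using $\mu^2/(xu)=1/u-1/x$, we find
\begin{align}
 y\,w'&=u^2+\Bigl(\mu^2-\frac A2\Bigr)u+\frac{B\mu^2}{2u},\label{eq:d1}\\
 y\,(w/u)'&=\frac A2-\mu^2-\frac bu+\frac{3B\mu^2}{2u^2},\label{eq:d2}\\
 y\,(w/x)'&=-\frac{uf}{x}+u-\frac A2+\frac{B}{2u}+\frac{A\mu^2-B}{2x}.\label{eq:d3}
\end{align}
The integrands of $Q_0$, $Q_1$ and $\mu^2Q_2$ with respect to $dx/y$ are therefore
\begin{align*}
 uf&=y\,w'+C-B-\frac{B\mu^2}{2u}-\frac A2u-\frac{C\mu^2}{x},\\
 f&=\mu^2-A-\frac Bu+u+\frac Cx,\\
 \frac{\mu^2f}{u}&=-\frac23\,y\,(w/u)'+\frac{\mu^2+A}{3}+\frac{b+3B}{3u}-\frac Cx,
\end{align*}
and the integrand $uf/x$ of $Q_3$ is read from \eqref{eq:d3}. At the start of an
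arc $w=0$, while $u$ and $x$ are nonzero, so the lower limit contributes
nothing. Integration gives \eqref{eq:Q}.

\section{Standard forms and the end of the first arc}\label{app:carlson}

Carlson's integrals are
\[
 R_F(z_1,z_2,z_3)=\frac12\int_0^\infty\frac{dt}{\sqrt{\prod_i(t+z_i)}},\qquad
 R_J(z_1,z_2,z_3,z)=\frac32\int_0^\infty\frac{dt}{(t+z)\sqrt{\prod_i(t+z_i)}} .
\]
They can be converted to Legendre's integrals~\cite[\S19.25]{DLMF}, but
they spare us a distinction of cases according to the order of the roots.

On the arc $j$ let $e=e_j$ and $\zeta_c=(x-c)/(e-c)$. Let $\boldsymbol\zeta$ be
the triple of the $\zeta_c$ for the three roots $c\ne e$ of $Y$. The arc
contains none of these roots and does not contain $0$, so the triple and
$\zeta_0$ are positive. The substitution $x'=e+(x-e)/(1+t)$ gives
\[
 x'-c=(e-c)\frac{t+\zeta_c}{t+1},\qquad
 \frac{dx'}{y}=-\frac{\kappa\,dt}{\sqrt{\prod(t+\zeta_c)}},\qquad
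 \kappa=(-1)^{j+1}\sqrt{\frac{x-e}{Y'(e)}} ,
\]
where the product is over the triple, and the sign of $\kappa$ is that of
$(x-e)u$. Hence, on any of the three arcs,
\begin{equation}\label{eq:carlson}
\begin{aligned}
 T_1&=2\kappa R_F(\boldsymbol\zeta), &\quad
 T_2&=\frac{T_1}{e-\mu^2}-\frac{2\kappa(x-e)}{3(e-\mu^2)^2}
      R_J(\boldsymbol\zeta,\zeta_{\mu^2}),\\
 T_3&=(e-\mu^2)T_1+\tfrac23\kappa(x-e)R_J(\boldsymbol\zeta,1), &
 T_4&=\frac{T_1}{e}-\frac{2\kappa(x-e)}{3e^2}R_J(\boldsymbol\zeta,\zeta_0).
\end{aligned}
\end{equation}

On the first arc put $X=x-e_1$. The triple is $z_i=1+X/g_i$, and
$\kappa^2=X/(g_1g_2g_3)$. The functions $R_F$ and $R_J$ are homogeneous of
degrees $-\tfrac12$ and $-\tfrac32$. Dividing all arguments by $\kappa^2$ and
letting $X\to\infty$ gives $\hat T_1$, $\hat T_2$ and $\hat T_4$.

For $T_3$ we change the parameter of the third kind, as Refs.~\cite{K1,K2} do in
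Legendre's form. If $(z-z_1)(\tilde z-z_1)=(z_2-z_1)(z_3-z_1)$,
then~\cite[Eq.~19.21.12]{DLMF}
\[
 (z-z_1)R_J(\boldsymbol\zeta,z)+(\tilde z-z_1)R_J(\boldsymbol\zeta,\tilde z)
 =3R_F(\boldsymbol\zeta)-3R_C\Bigl(\frac{z_2z_3}{z_1},\frac{z\tilde z}{z_1}\Bigr),
\]
where $R_C(s,t)=R_F(s,t,t)$. For $z=1$ we have
$\tilde z-z_1=-\kappa^2(g_2-g_1)(g_3-g_1)$, that is
$\tilde z=1+\kappa^2g_1\ell_0^2$. This is positive, because
$\ell_0^2=(e_1-e_2)+(\mu^2-e_3)>0$. The terms with $R_F$ cancel in $T_3$, and
\[
 T_3=2\kappa g_1R_C\Bigl(\frac{z_2z_3}{z_1},\frac{\tilde z}{z_1}\Bigr)
 -\frac23\,g_1(g_2-g_1)(g_3-g_1)\,\kappa^3R_J(\boldsymbol\zeta,\tilde z).
\]
As $X\to\infty$, the first argument of $R_C$ behaves as $\kappa^2g_1^2$, and the
ratio of its two arguments as $X/\ell_0^2$. For $s\gg t$ one has
$2\sqrt s\,R_C(s,t)=\ln(4s/t)+o(1)$, so the first term is
$\ln(4X/\ell_0^2)+o(1)$. With $X=\Lambda^2+O(1)$ this gives $\hat T_3$.

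\section{The limit of low density}\label{app:low}

Let $S_0=E_1+E_2$ and $x_0=S_0^2/4$. Subtracting from \eqref{eq:law} the same
equation at $\Delta=0$ gives, exactly, on the first arc
\begin{equation}\label{eq:chi}
 (x-x_0)(x-\mu^2)=\Delta^2x\,\chi,\qquad
 \chi=\frac{1-\delta^2/x}{1-m^2\delta^2/(xx_0)} .
\end{equation}
Since $\delta^2<m^2\le x_0\le x$, we have $\tfrac12\le\chi\le1$ and
$|\partial_x\ln\chi|\le1/(x-\delta^2)$, whatever the mass ratio. We divide the
momenta at $p_c=k_F^{2/3}m_*^{1/3}$ and measure errors in units of
$k_F^3\varepsilon_F$.

Below $p_c$, Eq.~\eqref{eq:chi} reads
$(S-S_0)(S-2\mu)=\Delta^2[1+O((p^2+k_F^2)/m_*^2)]$, and
$S_0-2\mu=2\xi_p+O(p^4/m_*^3)$. Thus $S-S_0$ may be replaced by
$\sqrt{\xi_p^2+\Delta^2}-\xi_p$, and the integrand of $V(m)$ by $m_*$. The
integrated error is of the order $p_c^3/(m_*^2k_F)=k_F/m_*$.

Above $p_c$ we expand \eqref{eq:chi} in $\varepsilon_F/(S_0-2m)$. Then $S-S_0$
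consists of a term in $\Delta^2$, a term in $\Delta^2\mu_{\rm nr}$ and a
remainder $O(\varepsilon_F^4/(S_0-2m)^3)$. As $S_0-2m\gtrsim\min(p^2/m_*,p)$, the
remainder contributes at most of the order
$(k_F/p_c)^3+(k_F/m_*)^3\ln(\lambda/m_*)$. The term in $\Delta^2$ cancels
against $V(m)$ in the coupling.

The term in $\Delta^2\mu_{\rm nr}$ belongs to the vacuum loop and can be found
at $\mu_{\rm nr}<0$, where $q^2\simeq-2m_*\mu_{\rm nr}$. By \eqref{eq:ere},
\[
 V(\mu)-V(m)\simeq-\frac\pi2m_*q-\frac\pi2m_*^2r_e\mu_{\rm nr},
 \qquad\text{whereas}\qquad
 \int_0^\infty\Bigl(\frac{p^2}{2\xi_p}-m_*\Bigr)dp=-\frac\pi2m_*q .
\]
The two integrands agree below $p_c$ to the accuracy stated. Above $p_c$ the
relativistic integral therefore exceeds the nonrelativistic one by
$-\tfrac12\pi m_*^2r_e\mu_{\rm nr}$. This term is linear in $\mu_{\rm nr}$ and
holds for either sign of it. Adding the two regions gives \eqref{eq:two}.

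\section{Checks}\label{app:checks}

The following checks are analytic; no numerical integration was performed.

\emph{Equal masses.} At $\delta=h=0$ we have $c_4=0$ and
$\ell_0^2=\ell_+\ell_-+\mu^2$. The three sums of Ref.~\cite{K2} are, in our
notation, $\tfrac14T_1$, $\tfrac14\Delta^2(T_1+\mu^2T_2)$ and $\tfrac14T_3$.
With this dictionary \eqref{eq:c} reproduces the three coefficients of that
paper, and $W$ becomes its boundary term $pS(16p^2+10A-S^2)/48$.

\emph{No gap.} At $\Delta=0$ and $\mu,\delta<m$ the first primitive must be
independent of $\mu$. Indeed $B=c_2=0$, $T_3=\int dx/w$, and
$c_1T_1+c_4T_4=\tfrac12AC\int dx/(xw)$, where $w$ no longer contains $\mu$.
This cancellation needs the new integral $T_4$.

\emph{No chemical potential.} At $\mu=h=0$ the levels are those of free
fermions with the masses $M_\pm=\rho\pm\delta$, where $\rho^2=m^2+\Delta^2$; we
take $\rho>\delta$. Then $\hat T_2=\hat T_4$,
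$\hat T_1=\ln(M_+/M_-)/(\rho\delta)$ and $\ell_0^2=M_+M_-$, while \eqref{eq:d2}
gives $(C-B)\hat T_2=\tfrac12A\hat T_1-1$. Equation~\eqref{eq:main} becomes
\[
 I_\lambda=\sum_\pm\frac{M_\pm^4}{32}\Bigl[1-4\ln\frac{2\lambda}{M_\pm}\Bigr],
\]
which is the value for two free fermions.

\end{document}
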